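\documentclass[paper=a4,headings=normal,DIV=14]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\BLO}{\mathcal{B}}
\newcommand{\Pnl}{P_{\mathrm{nl}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\Large A Short Proof of Exponential Stability for Maxwell Equations in Dispersive Materials}
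\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Dohnal, Ionescu-Tira and Waurick proved exponential stability for the Maxwell system with a dissipative, frequency-dependent permittivity on a bounded weak Lipschitz domain. We give a short, self-contained proof of their theorem, with all of its estimates and under weaker assumptions. Once the Gauss laws are added to the equations, the system is solvable at frequency zero. Away from zero, it becomes strictly accretive when its two lines are multiplied by a pair of complex conjugate numbers.
\end{abstract}

\section{Introduction}

An electromagnetic field $(E,H)$ in a linear dispersive medium, occupying a domain $\Omega\subset\R^3$ with perfectly conducting boundary, obeys
\begin{equation}\label{eq:Maxwell}
  \begin{aligned}
    \partial_t\epsilon(\partial_t)E-\Curl H&=\varPhi,\\
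    \partial_t\mu H+\Curl_0E&=\varPsi .
  \end{aligned}
\end{equation}
Here $\epsilon(\partial_t)$ is a permittivity with memory, $\mu$ is the permeability, and the data $\varPhi,\varPsi$ account for currents and for the history of the field. The coefficients may jump, as they do at an interface between a metal and a dielectric. In a lossy medium one expects the field to decay exponentially. There are two obstacles: the losses act on $E$ only, and they vanish at frequency zero, where the spatial operator has an infinite-dimensional kernel.

Exponential stability of \eqref{eq:Maxwell} was established by Dohnal, Ionescu-Tira and Waurick \cite[Theorems 3.10 and 3.15]{DIW24}, within Picard's theory of evolutionary equations \cite{Pic09,STW22}. It is the basis of their results on the decay of nonlinear fields. Their proof writes the wave equation for $E$ as a block system along the Helmholtz decomposition, eliminates the kernel by a Schur complement, and factorizes the reduced $\Curl\mu^{-1}\Curl_0$. It then invokes a stability theorem of Trostorff \cite{Tro18}, which rests on a change of variables and on a further stability criterion. A second block decomposition handles $H$.

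The closest later work is the elementary account by Waurick \cite{Wau26}. It concerns conducting media, where the damping persists at frequency zero. It keeps the block decomposition, the Schur complement and the change of variables, which involves the inverse of the reduced $\Curl$. For conducting media without memory, a time-domain proof is due to Egger, Kurz and L\"oscher \cite{EKL24}.

\medskip
Our aim is to prove the stability theorem of \cite{DIW24} without these three devices and without an abstract stability criterion. We use two observations.

First, adding the Gauss laws to \eqref{eq:Maxwell} does not change the solution, but makes the Laplace-transformed system invertible at $z=0$, and hence near $z=0$.

Second, for the remaining $z$ we multiply the first line by $1+\eta/\bar z$ and the second by $1+\eta/z$, with $\eta>0$ small. The spatial operator stays skew-selfadjoint, and part of the electric damping is handed over to $H$.

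Both have precedents. Using the Gauss law as a damping term is familiar from numerical divergence cleaning \cite{Mar87}. Neumann series around the static problem are standard in low-frequency asymptotics, see \cite[Section 2.1]{PW26}. The factor $1+\eta/z$ occurs in Trostorff's change of variables, see \cite{Tro18} and \cite{Wau26}, and multipliers containing $\bar z$ are classical for the wave equation in the Laplace domain \cite{BH86}. The gain here comes from using the conjugate pair, which needs no inverse of $\Curl$, so that the kernel never has to be eliminated.

\medskip
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:stab} contains the resolvent bound (Proposition~\ref{prop:G}), the stability theorem (Theorem~\ref{thm:main}), and its consequence for small nonlinear fields. Section~\ref{sec:closing} comments on conductivity and on the assumptions. We do not revisit the $H^2$-results of \cite{DIW24}, which combine the stability theorem with elliptic regularity. Apart from textbook analysis, the only result we use without proof is the Picard--Weber--Weck selection theorem, stated in Appendix~\ref{sec:app}. It is also used in \cite{DIW24}. Statement numbers for that paper refer to its arXiv version.

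\section{The evolutionary setting}\label{sec:setting}

\subsection{The Maxwell operator and its kernel}

Let $\Omega\subset\R^3$ be a bounded weak Lipschitz domain and $\Hs=L^2(\Omega;\C^3)$. We write $C=\Curl_0$ for the closure in $\Hs$ of the curl on $C_c^\infty(\Omega)^3$. Then $C^*=\Curl$ is the distributional curl with maximal domain. The operator
\[
  A=\begin{pmatrix}0&-C^*\\ C&0\end{pmatrix}
\]
is skew-selfadjoint in $\Hs\times\Hs$. Its domain contains the boundary condition and the tangential transmission conditions across any interface.

Let $\Pi_0$ and $\Pi_1$ be the orthogonal projections onto $\ker C$ and $\ker C^*$. Then $\Pi=\diag(\Pi_0,\Pi_1)$ projects onto $\ker A$, and $\Pi A=0$. The ranges of $C$ and $C^*$ are closed (Appendix~\ref{sec:app}), so
\begin{equation}\label{eq:range}
  \ran A=\ran(1-\Pi).
\end{equation}
No other property of $\Omega$ will be needed. For a bounded operator $T$ we put $\Re T=(T+T^*)/2$, and we recall a standard fact.

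\begin{lem}\label{lem:accretive}
If $S$ is skew-selfadjoint and $T$ is bounded with $\Re T\ge c>0$, then $T+S$ has a bounded inverse of norm at most $1/c$.
\end{lem}

\begin{proof}
For $x\in\dom S$ we have $\Re\langle(T+S)x,x\rangle\ge c\norm{x}^2$, and likewise for the adjoint $T^*-S$. Thus the closed operator $T+S$ is bounded below by $c$ and has dense range.
\end{proof}

\subsection{Material laws and solutions}

For $\varrho\in\R$, let $L^2_\varrho$ be the space of Hilbert space valued functions on $\R$ with
\[
  \norm{u}_\varrho^2=\int_\R\norm{u(t)}^2e^{-2\varrho t}\,dt<\infty .
\]
The Fourier--Laplace transform $\hat u(z)=(2\pi)^{-1/2}\int_\R e^{-zt}u(t)\,dt$ maps $L^2_\varrho$ unitarily onto $L^2$ of the line $\Re z=\varrho$ and turns $\partial_t$ into multiplication by $z$. For an operator-valued function $F$, the operator $F(\partial_t)$ is multiplication by $F(z)$ on the transformed side. For $\varrho>0$, the symbol $1/z$ gives the bounded operator $\partial_t^{-1}u=\int_{-\infty}^{\,\cdot}u$. The next lemma is also standard, cf.\ \cite[Chapter 5]{STW22}.

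\begin{lem}\label{lem:shift}
Let $F$ be analytic and bounded on $\C_{\Re>-\nu_0}$, and let $\varrho,\varrho'>-\nu_0$. Then $F(\partial_t)$ has norm at most $\sup\norm{F}$ on $L^2_\varrho$ and on $L^2_{\varrho'}$, and these two operators agree on $L^2_\varrho\cap L^2_{\varrho'}$.
\end{lem}

\begin{proof}
The bound follows from unitarity. If $u$ is smooth with compact support, then $\hat u$ is entire and decays rapidly in vertical strips. By Cauchy's theorem, $\int_{\Re z=\varrho}e^{zt}F(z)\hat u(z)\,dz$ does not depend on $\varrho$. Such $u$ are dense in $L^2_\varrho\cap L^2_{\varrho'}$.
\end{proof}

Throughout, $\mu\in\BLO(\Hs)$ is selfadjoint with $\mu\ge c_\mu>0$, and $\epsilon$ satisfies the following two conditions.
\begin{description}
  \item[(H1)] For some $\nu_1>0$, the map $\epsilon\colon\C_{\Re>-\nu_1}\to\BLO(\Hs)$ is analytic and bounded, and $\Re\epsilon(0)\ge c_1>0$.
  \item[(H2)] For every $\delta>0$ there are $\nu_2\in(0,\nu_1]$ and $c>0$ such that $\Re(z\epsilon(z))\ge c$ whenever $\Re z>-\nu_2$ and $|z|>\delta$.
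\end{description}
Condition (H2) is (M2) of \cite{DIW24}. Condition (H1) is weaker than their (M3), which requires $\Re\epsilon(z)\ge c_1$ on the whole half-plane, and $\epsilon=\epsilon_0+\chi$ with $\epsilon_0$ selfadjoint and $z\chi(z)$ bounded.

Put $M(z)=\diag(\epsilon(z),\mu)$ and let $\varrho>0$. By (H2), $\Re(zM(z))$ is uniformly positive on the line $\Re z=\varrho$. By Lemma~\ref{lem:accretive}, each $f=(\varPhi,\varPsi)\in L^2_\varrho$ therefore determines a unique $u=(E,H)\in L^2_\varrho$, depending continuously on $f$, with
\begin{equation}\label{eq:laplace}
  (zM(z)+A)\hat u(z)=\hat f(z)\qquad\text{for almost all $z$ with }\Re z=\varrho .
\end{equation}
This is the solution of \eqref{eq:Maxwell} in Picard's sense, as used in \cite{DIW24}. The stability estimates are expressed in terms of
\begin{equation}\label{eq:ghw}
  g=\partial_t\varPhi+\Curl\mu^{-1}\varPsi,\qquad
  h=\Pi_0\partial_t^{-1}\varPhi,\qquad
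  w=\Pi_1\partial_t^{-1}\varPsi .
\end{equation}
Here $h,w\in L^2_\varrho$, whereas $g$ is a priori a distribution on $\R\times\Omega$.

\section{Exponential stability on a bounded domain}\label{sec:stab}

\subsection{The system augmented by the Gauss laws}

Applying $z^{-1}\Pi$ to \eqref{eq:laplace} gives the Gauss laws $\Pi M(z)\hat u=(\hat h,\hat w)$. Adding them to \eqref{eq:laplace} leads to the operator
\[
  N(z)=A+(z+\Pi)M(z),\qquad\dom N(z)=\dom A .
\]
Since $\Pi A=0$, we have
\begin{equation}\label{eq:factor}
  N(z)=(1+z^{-1}\Pi)(zM(z)+A)\qquad(z\ne0).
\end{equation}

\begin{prop}[Resolvent bound]\label{prop:G}
There is $\nu_0\in(0,\frac12]$ such that $G(z)=N(z)^{-1}$ exists and is analytic and bounded on $\C_{\Re>-\nu_0}$. Moreover, $G(0)$ maps $\ker C\times\{0\}$ into itself.
\end{prop}

\begin{proof}
\emph{Near zero.} The equation $N(0)u=f$ is equivalent to the pair
\[
  Au=(1-\Pi)f,\qquad \Pi M(0)u=\Pi f .
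\]
By \eqref{eq:range}, the solutions of the first equation form a coset $u_0+\ker A$. The second equation selects exactly one element of it, because $\Pi M(0)$ is strictly accretive on $\ker A$ and hence invertible there. So the closed operator $N(0)$ is bijective, and $G(0)$ is bounded. If $f\in\ker C\times\{0\}$, we may take $u_0=0$. Then $u\in\ker C\times\{0\}$, since $\Pi M(0)$ is diagonal.

The bounded operator $N(z)-A$ depends analytically on $z$. By the Neumann series, $G$ exists and is bounded on some disk $|z|\le\delta$ with $0<\delta<\nu_1$, and it is analytic wherever it exists.

\emph{Away from zero.} Take $\nu_2$ and $c$ from (H2) for this $\delta$, and set
\[
  \eta=\frac{c}{2\sup\norm{\epsilon}},\qquad
  \nu_0=\min\Bigl\{\nu_2,\frac\eta2,\frac12\Bigr\}.
\]
Let $\Re z>-\nu_0$ and $|z|>\delta$. With $a=1+\eta/\bar z\neq0$ we have
\begin{equation}\label{eq:trick}
  \begin{pmatrix}a&0\\0&\bar a\end{pmatrix}(zM(z)+A)
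  =\begin{pmatrix}z\epsilon(z)+\eta\,(z/\bar z)\,\epsilon(z)&0\\0&(z+\eta)\mu\end{pmatrix}
  +\begin{pmatrix}0&-(\bar aC)^*\\ \bar aC&0\end{pmatrix}.
\end{equation}
The last matrix is skew-selfadjoint. Since $|z/\bar z|=1$, the one before it has real part at least $c'=\frac12\min\{c,\eta c_\mu\}$. Lemma~\ref{lem:accretive} shows that $zM(z)+A$ is invertible, with
\[
  \norm{(zM(z)+A)^{-1}}\le |a|/c'\le(1+\eta/\delta)/c' .
\]
By \eqref{eq:factor}, the same bound holds for $G(z)$, because $(1+z^{-1}\Pi)^{-1}=(1-\Pi)+\frac z{1+z}\Pi$ has norm at most $1$ for $\Re z>-\frac12$.
\end{proof}

\subsection{Decay of the electric and the magnetic field}

Exponential stability is already at hand. By \eqref{eq:laplace} and \eqref{eq:factor}, the solution is $G(\partial_t)(\varPhi+h,\varPsi+w)$. Lemma~\ref{lem:shift} then gives, for $0\le\nu<\nu_0$,
\[
  \norm{(E,H)}_{-\nu}\le\sup\norm{G}\;\norm{(\varPhi+h,\varPsi+w)}_{-\nu}.
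\]
The estimates of \cite{DIW24} involve $g$ instead and include time derivatives. They follow by applying $N$ to three suitable vectors.

\begin{thm}[Exponential stability of the linear Maxwell system]\label{thm:main}
Let $\Omega$ be a bounded weak Lipschitz domain, let $\mu$ be bounded, selfadjoint and uniformly positive definite, and assume \textup{(H1)} and \textup{(H2)}. Then there are $\nu_0,K>0$, depending only on $\Omega,\epsilon,\mu$, with the following property. Let $\varrho>0$ and $\varPhi,\varPsi\in L^2_\varrho$, let $(E,H)\in L^2_\varrho$ solve \eqref{eq:Maxwell}, and define $g,h,w$ by \eqref{eq:ghw}. Then for $0\le\nu<\nu_0$,
\begin{align}
  \norm{E}_{-\nu}&\le K\bigl(\norm{g}_{-\nu}+\norm{h}_{-\nu}\bigr),\label{eq:E}\\
  \norm{H}_{-\nu}&\le K\bigl(\norm{g}_{-\nu}+\norm{\varPhi}_{-\nu}+\norm{w}_{-\nu}\bigr),\label{eq:H}\\
  \norm{\partial_tE}_{-\nu}&\le K\bigl(\norm{g}_{-\nu}+\norm{\Pi_0\varPhi}_{-\nu}\bigr),\label{eq:dE}\\
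  \norm{\partial_tH}_{-\nu}&\le K\bigl(\norm{g}_{-\nu}+\norm{\varPsi}_{-\nu}\bigr),\label{eq:dH}\\
  \norm{\Curl_0E}_{-\nu}&\le K\norm{g}_{-\nu}.\label{eq:CE}
\end{align}
In each line, the function on the left lies in $L^2_{-\nu}$ as soon as those on the right do.
\end{thm}

Estimate \eqref{eq:E} is Theorem 3.10 of \cite{DIW24}, and \eqref{eq:E}--\eqref{eq:dH} contain their Theorem 3.15.

\begin{proof}
\emph{Step 1: fixed frequency.} Take $\nu_0$ from Proposition~\ref{prop:G}, and let $z\ne0$ with $\Re z>-\nu_0$. In this step $E,H,\varPhi,\varPsi$ denote vectors in $\Hs$ with $\mu^{-1}\varPsi\in\dom C^*$ and
\[
  z\epsilon(z)E-C^*H=\varPhi,\qquad z\mu H+CE=\varPsi ,
\]
and $g,h,w$ are given by \eqref{eq:ghw} with $z$ in place of $\partial_t$. We write $x\prec(y_1,\dots,y_k)$ if $x=\sum_jF_j(z)y_j$, where the $F_j$ are bounded analytic operator-valued functions on $\C_{\Re>-\nu_0}$ that do not depend on the data. Such relations can be substituted into one another.

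Projecting the equations, and eliminating $H$, gives
\[
  \Pi_0\epsilon(z)E=h,\qquad \Pi_1\mu H=w,\qquad \Pi_0g=z\Pi_0\varPhi,\qquad
  z^2\epsilon(z)E+C^*\mu^{-1}CE=g .
\]
With these identities, the definition of $N$ yields
\begin{align}
  N(z)\bigl(zE,\,-\mu^{-1}CE\bigr)&=\bigl(g+\Pi_0\varPhi,\;0\bigr),\label{eq:id1}\\
  N(z)(E,0)&=\bigl(\epsilon(z)zE+h,\;CE\bigr),\label{eq:id2}\\
  N(0)(0,H)&=\bigl(\varPhi-\epsilon(z)zE,\;w\bigr).\label{eq:id3}
\end{align}
Apply $G(z)$ to \eqref{eq:id1}. The first component gives $zE\prec(g,\Pi_0\varPhi)$. The second reads
\[
  -\mu^{-1}CE=\bigl(G_{21}(z)+z^{-1}G_{21}(z)\Pi_0\bigr)g ,
\]
where $G_{21}$ is the lower left entry of $G$. By Proposition~\ref{prop:G} we have $G_{21}(0)\Pi_0=0$, so the singularity at $z=0$ is removable and the bracket is bounded. Hence
\[
  CE\prec g,\qquad zH=\mu^{-1}(\varPsi-CE)\prec(g,\varPsi).
\]
Finally, $\Pi_0\varPhi=(1+z)^{-1}(\Pi_0g+zh)\prec(g,h)$. Applying $G(z)$ to \eqref{eq:id2} and $G(0)$ to \eqref{eq:id3}, we obtain
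\[
  E\prec(zE,h,CE)\prec(g,h),\qquad H\prec(\varPhi,zE,w)\prec(g,\varPhi,w).
\]
We now have one relation for each of \eqref{eq:E}--\eqref{eq:CE}. Let $K$ be a common bound for the functions $F_j$ in these five relations.

\emph{Step 2: return to the time domain.} Fix one of the five estimates. Let $x$ be the function on its left, and let $d_j$ be the functions other than $g$ on its right. The $d_j$ lie in $L^2_\varrho$ and depend continuously on $(\varPhi,\varPsi)\in L^2_\varrho$. If $g\in L^2_\varrho$, then $\Curl\mu^{-1}\hat\varPsi=\hat g-z\hat\varPhi\in\Hs$ almost everywhere on the line $\Re z=\varrho$. So Step 1 applies there and gives
\begin{equation}\label{eq:rep}
  x=F_0(\partial_t)g+\sum_jF_j(\partial_t)d_j\qquad\text{in }L^2_\varrho .
\end{equation}
If $g$ and the $d_j$ also lie in $L^2_{-\nu}$, Lemma~\ref{lem:shift} proves the estimate. This covers all data that vanish for $t<0$.

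It remains to remove the assumption $g\in L^2_\varrho$. Let $\theta$ be smooth with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$, and put $\theta_n=\theta(\cdot+n)$. The data $\theta_n(\varPhi,\varPsi)$ converge to $(\varPhi,\varPsi)$ in $L^2_\varrho$, and so do the associated solutions and the associated $d_j$. For these data $g$ is replaced by
\[
  g_n=\theta_ng+\theta_n'\varPhi\in L^2_\varrho\cap L^2_{-\nu},
\]
so \eqref{eq:rep} holds for them. Moreover $g_n\to g$ in $L^2_{-\nu}$, because $\norm{\theta_n'\varPhi}_{-\nu}\le\norm{\theta_n'\varPhi}_\varrho\to0$ for $n\ge1$. Since $\partial_t$ and $C$ are closed, we may pass to the limit in $L^2_{\mathrm{loc}}$. We obtain \eqref{eq:rep} for the original data, with $F_0(\partial_t)g$ evaluated in $L^2_{-\nu}$. Lemma~\ref{lem:shift} again gives the estimate.
\end{proof}

\subsection{Small solutions of the nonlinear system}

A nonlinear polarization $\Pnl$ replaces $\varPhi$ by $\varPhi-\partial_t\Pnl(E)$. For completeness we include the fixed-point argument of \cite[Theorem 3.13]{DIW24}, which is unchanged.

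\begin{cor}[Small nonlinear fields]\label{cor:nl}
In the setting of Theorem~\ref{thm:main}, let $0\le\nu<\nu_0$ and $L>0$. Suppose that both $Q=\partial_t^2\Pnl$ and $Q=\Pi_0\Pnl$ map $L^2_{-\nu}$ into itself, with $Q(0)=0$ and
\[
  \norm{Q(u)-Q(v)}_{-\nu}\le L\bigl(\norm{u}_{-\nu}+\norm{v}_{-\nu}\bigr)\norm{u-v}_{-\nu}.
\]
Let $0<r<1/(4KL)$, and let $g,h\in L^2_{-\nu}$ have norm at most $r/(4K)$ and satisfy $\partial_t^2h=\Pi_0g$. Then the equation
\[
  \bigl(\partial_t^2\epsilon(\partial_t)+\Curl\mu^{-1}\Curl_0\bigr)E=g-\partial_t^2\Pnl(E),
\]
understood in $L^2_{-\nu}$ through the Fourier--Laplace transform, has exactly one solution with $\norm{E}_{-\nu}\le r$.
\end{cor}

\begin{proof}
For $z\ne0$, the equation $(z^2\epsilon(z)+C^*\mu^{-1}C)E=g$ is equivalent to the system of Step 1 with $\varPhi=g/z$ and $\varPsi=0$. It therefore has the unique solution $E=F_0(z)g+F_1(z)z^{-2}\Pi_0g$, where $F_0,F_1$ come from the relation $E\prec(g,h)$. So the nonlinear equation is equivalent to
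\[
  E=F_0(\partial_t)\bigl(g-\partial_t^2\Pnl(E)\bigr)+F_1(\partial_t)\bigl(h-\Pi_0\Pnl(E)\bigr).
\]
On the closed ball of radius $r$ in $L^2_{-\nu}$, the right-hand side has norm at most $r/2+2KLr^2\le r$ and Lipschitz constant at most $4KLr<1$. Banach's fixed-point theorem applies.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{Conducting media}

The same argument gives the resolvent bound in the situation of \cite{Wau26} and \cite[Section 4.1]{DIW24}. Add a term $\sigma E$, with $\sigma\in\BLO(\Hs)$, to the first line of \eqref{eq:Maxwell}. In place of (H1) and (H2), assume that $\epsilon$ is analytic and bounded, with $\Re(z\epsilon(z)+\sigma)\ge c>0$, on $\C_{\Re>-\nu_1}$. Now only the magnetic Gauss law is added:
\[
  N_\sigma(z)=A+\diag\bigl(z\epsilon(z)+\sigma,\;(z+\Pi_1)\mu\bigr).
\]
The equation $N_\sigma(0)(E,H)=(\varPhi,\varPsi)$ splits into two pairs of the kind solved in Proposition~\ref{prop:G}. The pair $CE=(1-\Pi_1)\varPsi$, $\Pi_0\sigma E=\Pi_0\varPhi$ determines $E$. Then $C^*H=\sigma E-\varPhi$, $\Pi_1\mu H=\Pi_1\varPsi$ determines $H$. For $|z|>\delta$ we use \eqref{eq:trick} with $\epsilon(z)+\sigma/z$ in place of $\epsilon(z)$; this function is bounded there. Thus $N_\sigma^{-1}$ is analytic and bounded on some half-plane $\C_{\Re>-\nu_0}$, and
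\[
  \norm{(E,H)}_{-\nu}\le\sup\norm{N_\sigma^{-1}}\;\norm{(\varPhi,\varPsi+w)}_{-\nu}\qquad(0\le\nu<\nu_0).
\]

\subsection{Positivity of the permittivity}

The condition on $\epsilon(0)$ in (H1) follows from the other assumptions. Indeed, by (H2), for a unit vector $x$ the function $p(z)=\Re\langle z\epsilon(z)x,x\rangle$ is positive and harmonic on $\C_{\Re>0}$, and $p(1)\ge c$ with $c>0$ independent of $x$. Harnack's inequality in the disk $|z-1|<1$ gives $p(s)\ge\frac{s}{2-s}\,p(1)$ for $0<s<1$. Dividing by $s$ and letting $s\to0$ yields $\Re\epsilon(0)\ge c/2$. So Theorem~\ref{thm:main} holds for every permittivity that satisfies (H2) and is analytic and bounded on some half-plane $\C_{\Re>-\nu_1}$, $\nu_1>0$.

\begin{ex}
Consider the modified Drude--Lorentz law of \cite[Appendix A.2]{DIW24},
\[
  \epsilon(z)=\epsilon_0+\chi(z),\qquad\chi(z)=\frac{\alpha(1+z/r)}{\omega_0^2+2\gamma z+z^2},
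\]
with positive parameters and $2\gamma r>\omega_0^2$. The functions $\chi$ and $z\chi(z)$ are bounded and uniformly continuous on some half-plane $\C_{\Re>-\nu_1}$, and $z\chi(z)\to\alpha/r$ at infinity. For real $\xi\ne0$,
\[
  \Re\bigl(i\xi\chi(i\xi)\bigr)=\frac{\alpha}{r}\,\frac{\xi^2(\xi^2+2\gamma r-\omega_0^2)}{(\omega_0^2-\xi^2)^2+4\gamma^2\xi^2}>0 .
\]
By the minimum principle and compactness, $\Re(z\chi(z))$ has a positive lower bound on each set $\{\Re z\ge0,\ |z|\ge\delta\}$. Uniform continuity then gives (H2). Theorem~\ref{thm:main} therefore applies for every $\alpha>0$. If $r>2\gamma$ and $\alpha$ is large, then $\Re\epsilon(i\xi)<0$ for some $\xi$, as is typical of metals. Condition (M3) of \cite{DIW24} excludes this case.
\end{ex}

\appendix
\section{The range of the curl}\label{sec:app}

We use the following classical result, see \cite{Pic84}.

\begin{thm}[Picard--Weber--Weck]
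If $\Omega\subset\R^3$ is a bounded weak Lipschitz domain, then every sequence $(u_n)$ in $\dom(\Curl_0)$ for which $u_n$, $\Curl_0u_n$ and $\Div u_n$ are bounded in $L^2$ has a subsequence converging in $L^2(\Omega)^3$.
\end{thm}

Closedness of the ranges follows by the usual argument. Gradients of test functions lie in $\ker C$, so every $u\perp\ker C$ is divergence-free. Suppose there were unit vectors $u_n\in\dom C$ with $u_n\perp\ker C$ and $Cu_n\to0$. A subsequence would then converge to a unit vector in $\ker C\cap(\ker C)^\perp$, which is impossible. Hence $C$ is bounded below on $\dom C\cap(\ker C)^\perp$, and $\ran C$ is closed. By the closed range theorem, so is $\ran C^*$.

\begin{thebibliography}{STW22}

\bibitem[BH86]{BH86}
A.~Bamberger and T.~Ha Duong.
Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I).
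\emph{Math. Methods Appl. Sci.}, 8:405--435, 1986.

\bibitem[DIW24]{DIW24}
T.~Dohnal, M.~Ionescu-Tira, and M.~Waurick.
Well-posedness and exponential stability of nonlinear Maxwell equations for dispersive materials with interface.
\emph{J. Differential Equations}, 383:24--77, 2024. arXiv:2301.10099.

\bibitem[EKL23]{EKL24}
H.~Egger, S.~Kurz, and R.~L\"oscher.
On the exponential stability of uniformly damped wave equations.
arXiv:2311.18084, 2023.

\bibitem[Mar87]{Mar87}
B.~Marder.
A method for incorporating Gauss' law into electromagnetic PIC codes.
\emph{J. Comput. Phys.}, 68:48--55, 1987.

\bibitem[Pic84]{Pic84}
R.~Picard.
An elementary proof for a compact imbedding result in generalized electromagnetic theory.
\emph{Math. Z.}, 187:151--164, 1984.

\bibitem[Pic09]{Pic09}
R.~Picard.
A structural observation for linear material laws in classical mathematical physics.
\emph{Math. Methods Appl. Sci.}, 32:1768--1803, 2009.

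\bibitem[PW26]{PW26}
D.~Pauly and M.~Waurick.
The closed range property and Gaffney's inequality of the de Rham complex in unbounded domains.
arXiv:2602.00581, 2026.

\bibitem[STW22]{STW22}
C.~Seifert, S.~Trostorff, and M.~Waurick.
\emph{Evolutionary Equations}. Birkh\"auser, 2022.

\bibitem[Tro18]{Tro18}
S.~Trostorff.
Exponential stability and initial value problems for evolutionary equations.
Habilitation thesis, TU Dresden, 2018. arXiv:1707.00429.

\bibitem[Wau26]{Wau26}
M.~Waurick.
Exponential stability for Maxwell-type systems revisited.
arXiv:2603.11999, 2026.

\end{thebibliography}
\end{document}
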